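\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\spn}{\mathrm{sp}}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\up}{C^{\uparrow}}
\newcommand{\dn}{C^{\downarrow}}

\begin{document}

\title{Faster Weighted Dispersion on Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weighted dispersion problem asks for a set of nodes of total weight at least $W$ whose minimum pairwise distance is as large as possible. On a tree with $n$ nodes, the best previous algorithm, from 2017, takes $O(n\log^2 n)$ time. We give a Las Vegas algorithm with expected time $O(n\log n\log\log n)$ for real edge lengths and polynomially bounded integer weights. For any integer weights that fit in a machine word it takes $O(n\log n(\log\log n)^2)$ expected time. We also prove an $\Omega(n\log n)$ lower bound that holds already for stars with integer weights at most $n$.

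With arbitrary real weights, the $O(n\log n\log\log n)$ bound holds for every tree and all but a polynomially small fraction of the thresholds $W$.
\end{abstract}

\section{Introduction}

Many \emph{facility location} problems on trees are solved by a binary search over candidate values, with a feasibility test for each value tried. The search costs a logarithmic factor, and much work has gone into removing it. Frederickson obtained linear time algorithms for $k$-partitioning and $k$-center~\cite{Fre91a,Fre91b} (see also~\cite{FZ}), and Wang and Zhang solved weighted $k$-center in $O(n\log n)$ time~\cite{WZ}.

This paper is about \emph{weighted dispersion}. We are given a tree with node set $V$, non-negative edge lengths and non-negative node weights $w$. We write $d(u,v)$ for the distance, $w(P)$ for the total weight of $P\subseteq V$, and $f(P)$ for the smallest distance between two distinct nodes of $P$.

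\begin{itemize}
\item {\em The optimization problem.} Given $W$, find a set $P$ with $w(P)\ge W$ that maximizes $f(P)$. We denote the optimum by $\lambda^*$.
\item {\em The search problem (feasibility test).} Given $W$ and $\lambda$, find a set $P$ with $w(P)\geq W$ and $f(P)\ge\lambda$, if there is one.
\end{itemize}

Bhattacharya and Houle~\cite{BH} solved the optimization problem in $O(n\log^4 n)$ time. Gawrychowski, Krasnopolsky, Mozes and Weimann~\cite{GKMW} gave an optimal $O(n)$ time algorithm for unit weights. For general weights they showed that the search problem takes $\Theta(n\log n)$ time, which gives $O(n\log^2n)$ for the optimization problem. To our knowledge this bound has not been improved, even for small integer weights or with randomization. For integer weights we close the gap up to factors of $\log\log n$.

\begin{theorem}\label{thm:main}
Suppose that the lengths are real and the weights are integers that fit in a machine word. A Las Vegas algorithm solves the optimization problem in $O(n\log n(\log\log n)^2)$ expected time. If the weights are at most $n^{O(1)}$, the expected time is $O(n\log n\log\log n)$.
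\end{theorem}

The model is a word RAM with words of at least $\log n$ bits, together with real registers for the lengths. On reals we use arithmetic operations, comparisons and uniform samples from $[0,1]$, but no floor function. The lower bound of~\cite{GKMW} uses real weights, so we supply one for our setting.

\begin{theorem}\label{thm:lower}
In the algebraic computation tree model, every deterministic or Las Vegas algorithm for the optimization problem needs $\Omega(n\log n)$ expected time, even on stars with fixed integer weights at most $n$.
\end{theorem}

\begin{corollary}\label{cor:real}
Let the lengths and weights be real, and let $c$ be a constant. In $O(n\log n\log\log n)$ expected time we can find $P$ with $f(P)\ge\lambda^*$ and $w(P)\ge(1-n^{-c})W$. For every tree, we find an exact optimum in this time for all $W\in[0,w(V)]$ outside a set of measure at most $n^{-c}w(V)$.
\end{corollary}

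We do not reach $O(n\log n)$. For deterministic algorithms, and for exact solutions with real weights and worst-case $W$, the bound of~\cite{GKMW} remains the best we know.

\medskip\noindent{\bf Our technique for the feasibility test.}
A test moves $O(n\log n)$ numbers through a hierarchy of sorted lists. We shorten these numbers, to as few as $O(\log\log n)$ bits, and pack many of them into a word, as Chan and P\u{a}tra\c{s}cu~\cite{CP} do for offline range counting. Rounding the weights themselves would lose too much. Instead, in the spirit of Gabow's scaling~\cite{Gab}, we keep the dual solution of an earlier test, in the form given by Frank's algorithm for chordal graphs~\cite{Frank}, and compute only how much is lost relative to it. All rounded quantities are then non-negative. The heavy path decomposition shows that each unit of loss is rounded in only $O(\log n)$ of them.

\medskip\noindent{\bf Our technique for the optimization problem.}
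Two obstacles remain. First, a test depends on $O(n\log n)$ comparisons between lengths. We deduce their outcomes from short descriptions of the gaps in the lists, after moving $\lambda$ at random at a suitable scale. Each step either discards many list elements or makes many gaps irrelevant, a dichotomy similar to net-and-prune~\cite{HR}. Second, a low precision test may be inconclusive. We then guess that $\lambda$ is infeasible, check old guesses at higher precision, and pay for a wrong guess with the precision it has gained us. This adapts the fences that Andersson, Hagerup, H{\aa}stad and Petersson~\cite{AHHP} use to search a sorted array of strings. A similar charging of discarded work appears in~\cite{Dict}.

\section{A Primal-Dual Feasibility Test}\label{sec:dual}

Until Section~\ref{sec:last} the weights are integers in $[0,U]$ and $W$ is an integer. We assume $\max_v w(v)<W\le w(V)$, since the problem is otherwise trivial. We root the tree and subdivide every edge by a node of weight zero at distance zero from its upper end. This does not change $\lambda^*$.

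Let $D(v)$ be the distance from the root to $v$, $p(v)$ the parent of $v$, and $T_v$ its subtree. A node counts as its own ancestor. Fix an order $\prec$ of the nodes by non-increasing $D$. For a vector $z$ and a set $Z$ we write $z(Z)=\sum_{u\in Z}z(u)$.

For $\lambda\ge0$, a set $P$ is \emph{$\lambda$-sparse} if $f(P)>\lambda$. Let $F(\lambda)$ be the largest weight of such a set. We call $\lambda$ \emph{feasible} if $F(\lambda)\ge W$, that is, if $\lambda<\lambda^*$. Put $r=\lambda/2$ and
\[N[v]=\{u\preceq v: d(u,v)\le\lambda\}.\]
A \emph{state} at $\lambda$ is a pair $(y,s)$ of non-negative integer vectors with $y(V)\le w(V)$. Its \emph{weights} are $w'(v)=y(N[v])-s(v)$. They may differ from $w$, and we never compute them. The state is \emph{tight} if $y(v)s(v)=0$ for all $v$. The next lemma is Frank's argument~\cite{Frank} in our notation.

\begin{lemma}\label{lem:frank}
If $P$ is $\lambda$-sparse, the sets $N[v]$ for $v\in P$ are disjoint. In a tight state, $y(V)$ is the maximum of $w'(P)$ over $\lambda$-sparse sets $P$.
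\end{lemma}
\begin{proof}
Extend the tree by a ray above the root. Let $u\in N[v]$, and consider the point at distance $r$ above $u$. It is either on the path from $u$ to $v$, at distance $d(u,v)-r\le r$ from $v$, or above $v$, at distance $D(v)-D(u)+r\le r$. Hence $u\in N[v]\cap N[v']$ implies $d(v,v')\le\lambda$. This proves the first claim, and so $w'(P)\le y(V)$.

Now scan the nodes in reverse order. Take $v$ if $y(v)>0$ and $v\notin N[v']$ for all $v'$ taken so far. The resulting set $P$ is $\lambda$-sparse, its sets $N[v]$ cover the support of $y$, and $s(P)=0$. Thus $w'(P)=y(V)$.
\end{proof}

Setting $y(v)=\max\{0,\,w(v)-y(N[v]\setminus\{v\})\}$ in the order $\prec$, and $s(v)=y(N[v])-w(v)$, gives a tight state with weights $w$. We call it the \emph{exact state} at $\lambda$. It has $y(V)=F(\lambda)$.

We will compute sums over $N[v]$ by complementation. Let $\tp(v)$ be the highest ancestor of $v$ within distance $r$ of $v$, and let $S[v]=\{u\preceq v:u\in T_{\tp(v)}\}$. A set is \emph{closed} if it contains $S[u]$ whenever it contains $u$. For a non-root node $x$ and $D(p(x))\le t<D(x)$, let
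\[Z(x,t)=\{u\in T_x: D(u)-r>t\}.\]
In all other cases $Z(x,t)=\emptyset$. The \emph{boundary sets} of $v$ are the sets
\[Z\bigl(x,\;r-D(v)+2D(\lca(v,x))\bigr),\qquad x\text{ not an ancestor of }v.\]
Equivalently, the boundary set at $x$ is $\{u\in T_x:d(u,v)>\lambda\}$ if $d(v,p(x))\le r<d(v,x)$, and is empty otherwise.

\begin{lemma}\label{lem:closed}
The sets $Z(x,t)$ and $S[v]\setminus\{v\}$ are closed, and every closed set is a disjoint union of sets $S[u]$. The set $S[v]$ is the disjoint union of $N[v]$ and the boundary sets of $v$.
\end{lemma}
\begin{proof}
Suppose that $u\prec v$ and $S[u]$ meets $S[v]$. Then one of $\tp(u),\tp(v)$ is an ancestor of the other. Since $D(\tp(u))\ge D(u)-r\ge D(v)-r$, the node $\tp(u)$ is not a proper ancestor of $\tp(v)$. So $S[u]\subseteq S[v]\setminus\{v\}$. Also, $u\in Z(x,t)$ implies $D(\tp(u))>D(p(x))$, so $\tp(u)\in T_x$ and $S[u]\subseteq Z(x,t)$. The first sentence follows.

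Let $a=\lca(u,v)$. If $u\in N[v]$ then $d(v,a)\le d(u,v)/2\le r$, so $u\in S[v]$. If $u\in S[v]\setminus N[v]$, the distance from $v$ first exceeds $r$ on a unique edge of the path from $a$ down to $u$, so $u$ is in exactly one boundary set. Conversely, a node $u$ of a boundary set has $d(v,a)\le r<d(u,a)$, so $u\in S[v]\setminus N[v]$.
\end{proof}

Writing $B_z(v)$ for the sum of $z$ over the boundary sets of $v$, we obtain
\begin{equation}\label{eq:ball}
z(N[v])=z(S[v])-B_z(v).
\end{equation}

\section{A Low Precision Feasibility Test}\label{sec:test}

We use the parameters
\[\Lambda=\lceil\log\log n\rceil,\quad L=\lceil\log(nU)\rceil,\quad b_0=\Lambda\lceil L/\log n\rceil,\quad \kappa=\min\{\lceil L/\log n\rceil,\Lambda\}.\]
A \emph{unit} of time is $O(\kappa n\Lambda)$. In this section we design a test that gains $cb_0$ bits of precision in $c$ units, for any integer $c\ge1$. Theorem~\ref{thm:main} allows us $O(\log n)$ units in total.

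\subsection{Tree partitioning}

Decompose the tree into heavy paths. Every node has at most $\log n$ light edges above it, and because of the subdivision all light edges have length zero.

Let $\pi$ be a heavy path. Each node $x\in\pi$, from top to bottom, contributes the \emph{piece} $\{x\}$ and a piece $T_{x'}$ for each light child $x'$. For a node $v$ in any of these pieces put
\[a(v)=x,\qquad \ell(v)=d(v,x),\qquad E(v)=D(v)-2D(x).\]
These values depend on $\pi$, which will be clear from the context.

We build a binary tree over the sequence of pieces. Take the piece at the median by number of nodes, recurse on both sides of it, and join the three parts using two tree nodes. The node sets represented in this binary tree are the \emph{clusters} of $\pi$. If the pieces have $m$ nodes in total, a piece with $m'$ nodes has depth $O(1+\log(m/m'))$. This bound telescopes along the light edges, so each node lies in $O(\log n)$ clusters. Altogether there are $O(n)$ clusters, of total size $O(n\log n)$.

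An internal cluster $C$ has an upper child $\up$ and a lower child $\dn$. For $u\in\up$ and $v\in\dn$ we have $\lca(u,v)=a(u)$, so
\begin{equation}\label{eq:dist}
d(u,v)=E(u)+D(v),\qquad D(v)-D(u)=d(u,v)-2\ell(u).
\end{equation}
Every pair of distinct nodes is separated in this way by exactly one cluster. Each cluster stores its nodes in a \emph{$D$-list} and an \emph{$E$-list}, sorted by non-increasing key with ties broken by $\prec$. In a piece the two lists coincide. We build all lists by merging in $O(n\log n)$ time, and record the merges, the ties, and the positions of each node.

With each cluster we associate the four sorted matrices
\[D+E,\qquad 2D+2E,\qquad 2D-2D,\qquad 2E-2E,\]
indexed by pairs of its nodes. Each has the form $X-Y$ for two sorted lists $X,Y$. By~\eqref{eq:dist}, $\lambda^*$ is an entry of one of them. The \emph{pattern} of $\lambda$ consists, for every such matrix, of the two bit strings that describe the merge of $X$ with $Y+\lambda$, one for each way of breaking ties. A pattern occupies $O(n)$ words, and can be computed directly in $O(n\log n)$ time. Section~\ref{sec:patterns} computes patterns faster.

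\subsection{Packed arrays}

Let $b=\Theta(cb_0)$. We store a non-negative $O(L)$-bit integer by its two leading digits in base $2^b$ and an exponent, using $O(b)$ bits. This \emph{truncation} decreases the integer by at most a $2^{-b}$ fraction. We need three operations on arrays of such numbers.
\begin{enumerate}
\item \emph{Addition} of two arrays, entry by entry.
\item \emph{Gather}: output the entries at a monotone sequence of indices, replacing some specified outputs by zero.
\item \emph{Window sum}: output the sums over a sequence of index intervals whose left and right endpoints are monotone in the same direction.
\end{enumerate}
Monotone sequences are given in unary, as bit strings. We derive all such control strings from the patterns and the recorded merges by scans. A scan reads $O(1)$ strings and depends only on a finite state and the signs of $O(1)$ counters, which change by at most one per step. Table lookup performs $\Theta(\log n)$ steps of a scan at once, so control strings cost $O(n)$ time per test.

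\begin{lemma}\label{lem:packed}
Performing $O(1)$ operations on arrays of length $O(|C|)$ for every cluster $C$ takes $c$ units. Within one operation, an input passes through $O(\log n)$ truncations on its way to an output.
\end{lemma}
\begin{proof}
We first show that an addition or a gather of length $m$ takes $O(\kappa(1+mc\Lambda/\log n))$ time. If $b$ is below a small constant times $\log n$, a table of size $o(n)$ handles $\Theta(\log n/b)$ entries per lookup. Otherwise we spend $O(1)$ time per entry. This gives the claim with $\lceil L/\log n\rceil$ in place of $\kappa$.

Alternatively, a chunk of $\Theta(1+\log n/(c\Lambda))$ entries occupies $O(L)$ bits, which is $O(1)$ words. Adding two entries involves comparing their exponents and shifting by at most one digit, so $O(1)$ word operations add two chunks. Any rearrangement of a chunk, with copying, takes $O(\Lambda)$ masked shifts~\cite[Section 7.1.3]{Knuth}. We tabulate the masks for all control strings of a chunk. This gives the claim with $\Lambda$ in place of $\kappa$.

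For a window sum on an array $A[0..m-1]$, drop the empty windows and form $A'[j]=A[2j]+A[2j+1]$. The sum over $[i,j)$ is the sum of $A'$ over $[\lceil i/2\rceil,\lfloor j/2\rfloor)$, plus $A[i]$ if $i$ is odd, plus $A[j-1]$ if $j$ is odd. By monotonicity there are at most $m+1$ distinct halved windows, and we recurse on them. This uses $O(\log m)$ additions and gathers of linear total length. Finally, $\log|C|=O(\Lambda+|C|/\log n)$, so the sum over all clusters is $O(c\kappa n\Lambda)$.
\end{proof}

An \emph{estimate} of $x\geq 0$ is an integer between $(1-\varepsilon')x$ and $x$, where $\varepsilon'=2^{-cb_0}/(1+\log n)$. Every number that we compute in packed form is a sum of non-negative integers, each passing through $O(\log^2 n)$ truncations. Since $b_0\ge\Lambda$, a large enough constant in $b$ makes it an estimate of the true sum.

\subsection{Summing over the boundary sets}

Let $B'_z(v)$ be the part of $B_z(v)$ that comes from boundary sets at nodes $x$ outside the heavy path of $\tp(v)$. Only this part will be rounded.

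\begin{lemma}\label{lem:sweep}
Let the pattern of $\lambda$ be given. Suppose that an integer vector $z$ with $0\le z(S[v])\le w(V)$ for all $v$ is revealed one entry at a time. In $c$ units we can visit all nodes, each $v$ after the rest of $S[v]$, and report the following before $z(v)$ is revealed: the exact values $z(S[v]\setminus\{v\})$ and $B_z(v)-B'_z(v)$, and an estimate of $B'_z(v)$. In $O(n\log n)$ time we can report all three exactly.
\end{lemma}
\begin{proof}
Let $e_x(t)=z(Z(x,t))$, which is non-negative by Lemma~\ref{lem:closed}. For a heavy path $\pi$ and a cluster $C$ of $\pi$, define
\[\spn_\pi(t)=\sum_{x\in\pi}e_x(t),\qquad G_C(t)=\sum_{x\in C\setminus\pi}e_x(t),\qquad H_C(t)=\sum_{x\in C\setminus\pi}e_x\bigl(t+2D(a(x))\bigr).\]
Group the boundary sets of $v$ by the path on which $x$ and $v$ fall into different pieces. The contribution of $\pi$ to $B_z(v)$ is the sum of
\begin{enumerate}
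\item[(i)] $G_{\dn}(r-E(v))$ over the clusters $C$ of $\pi$ with $v\in\up$,
\item[(ii)] $H_{\up}(r-D(v))$ over the clusters $C$ of $\pi$ with $v\in\dn$, and
\item[(iii)] $\spn_\pi(r-E(v))$,
\end{enumerate}
provided that $\ell(v)\le r$. The ancestors of $v$ add nothing to (iii), because $r-E(v)\ge D(a(v))$. A path with $\ell(v)>r$ contributes nothing. The highest path with $\ell(v)\le r$ contains $\tp(v)$, and we say that $v$ \emph{ends} on it. We find this path in $O(\Lambda)$ time by binary search.

All three functions are right-continuous step functions. The breakpoints of $G_C$ are among the values $D(u)$ and $D(u)-r$ for $u\in C$; here we use that light edges have length zero. The same holds for $\spn_\pi$ and the root cluster of $\pi$. The breakpoints of $H_C$ are among the values $E(u)$ and $E(u)-r$. We store each function as the packed array of its values at these points.

The pattern gives the relative order of the lists $D$, $D-r$, $r-E$, and that of the lists $E$, $E-r$, $r-D$. So one gather evaluates a child's function at the breakpoints of its parent, or at all the points needed in (i) or (ii). We process the paths bottom-up, each in four steps.

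\begin{enumerate}
\item {\bf Compute the functions.} For a piece $\{x\}$ both functions are zero. For a piece $T_{x'}$ both are represented by the array produced in Step~4 for the path of $x'$. For an internal cluster, add the functions of its children.

\item {\bf Accumulate the terms (i) and (ii).} Evaluate them in every cluster. Push the results down to the pieces by gathers and additions, separately in the $D$-lists and in the $E$-lists. In a piece the two lists coincide, so we can add the two arrays and the totals from lower paths. Merge the results up into the $D$-list of the root cluster. For every $v$ that ends on $\pi$, we now have an estimate of $B'_z(v)$.

\item {\bf Visit the nodes that end on \boldmath$\pi$.} Extract these nodes in $D$-order and in $E$-order, by marking their positions in bit strings. Each such $v$ defines an \emph{event} at depth $D(v)-r$ with value $z(v)$. Each $x\in\pi$ defines an event at depth $D(x)$, whose value is the sum of $z(u)$ over all $u$ with $\tp(u)$ in a light subtree of $x$. This is the total value of the events on the paths of its light children.

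Merge the events by decreasing depth. On ties, put events of the second type first and order the others by $\prec$. Then $z(S[v]\setminus\{v\})$ is the total value of the events before that of $v$. For $t$ at least the depth of the head of $\pi$, $\spn_\pi(t)$ is the total value of the events deeper than $t$, and for smaller $t$ it is zero.

Locate all the points $r-E(v)$ among the events by one more merge. Since $r-E(v)\ge D(v)-r$, term (iii) involves only events before that of $v$. So a scan that keeps exact prefix sums reports both exact values for each $v$ in $O(1)$ time.

\item {\bf Prepare for the parent path.} Truncate the prefix sums and gather them into the array of $\spn_\pi$. Add term (iii) to all totals, converting from $E$-order to $D$-order as in Step~2. (The totals of visited nodes are never read again.) Output $\spn_\pi+G_C$, where $C$ is the root cluster.
\end{enumerate}
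We spend $O(\Lambda)$ time per node and use $O(1)$ array operations per cluster, so Lemma~\ref{lem:packed} applies. With unpacked, untruncated arrays the time is $O(n\log n)$.
\end{proof}

\subsection{The preprocessing}\label{sec:prep}

By~\eqref{eq:ball} and Lemma~\ref{lem:sweep} with $z=y$, an exact state can be computed in $O(n\log n)$ time. If $0$ is infeasible then $\lambda^*=0$. Otherwise we start with an interval $(\alpha_0,\beta_0)$, where $\alpha_0=0$ and $\beta_0$ exceeds the diameter.

Call a node $u$ \emph{critical} for a path $\pi$ if $2\ell(u)\in(\alpha_0,\beta_0)$. There are $O(n\log n)$ values $2\ell(u)$ in all. We repeatedly test the median of the critical values exactly, keeping $\alpha_0$ feasible and $\beta_0$ infeasible. After $O(\Lambda)$ tests, at most $n/\log^2n$ critical pairs $(u,\pi)$ remain. We store the exact state at $\alpha_0$ and the patterns of $\alpha_0$ and $\beta_0$. This takes $O(n\Lambda\log n)$ time.

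\subsection{The feasibility test}

Let $\alpha_0\le\lambda_0\le\lambda<\beta_0$. Suppose that we have the patterns of $\lambda_0$ and $\lambda$, and a state $(y_0,s_0)$ at $\lambda_0$ with weights $w_0$. The sets $N[v]$ and $S[v]$ and the boundary sets refer to $\lambda$. Put
\[I(v)=y_0(\{u\prec v:\lambda_0<d(u,v)\le\lambda\}),\]
so that
\begin{equation}\label{eq:slack}
y_0(N[v])=w_0(v)+s_0(v)+I(v).
\end{equation}

\begin{lemma}\label{lem:increase}
Estimates of all the values $I(v)$ can be computed in $c$ units.
\end{lemma}
\begin{proof}
Pack $y_0$ into all lists by merging upwards. Consider an internal cluster and the pairs $u\in\up$, $v\in\dn$ with $\lambda_0<d(u,v)\le\lambda$. By~\eqref{eq:dist}, the partners of $u$ form a window in the $D$-list of $\dn$, and the partners of $v$ form a window in the $E$-list of $\up$. The windows are monotone and are given by the two patterns. The second identity in~\eqref{eq:dist} tells us which node of a pair comes first.

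If $2\ell(u)\le\alpha_0$, all partners of $u$ precede it, so $I(u)$ receives the sum over its window. If $2\ell(u)\ge\beta_0$, then $u$ precedes all its partners. To handle these nodes, we zero the other entries of $\up$ and let each $I(v)$ receive the sum over its window.

If $u$ is critical, we find its window by binary search, and split it into the part that precedes $u$ and the part that follows $u$. Cut the list of $\dn$ into segments at the endpoints of all such parts. One window sum estimates the total of every segment. Exact prefix sums of these estimates then give each $u$ an estimate for its first part. The amount that a node $v$ receives from the second parts is constant on each segment, so we compute it exactly and spread it by a gather. This costs $O(\log n)$ per critical pair and cluster, which is $O(n)$ overall.

Finally, we push all contributions down to the single nodes.
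\end{proof}

\begin{lemma}\label{lem:advance}
In $c$ units we can compute a tight state at $\lambda$ whose weights $w'$ satisfy $w'\ge w_0$ and, for every $\lambda$-sparse $P$,
\[w'(P)-w_0(P)\le 2^{-cb_0}\bigl(y_0(V)-w_0(P)\bigr).\]
\end{lemma}
\begin{proof}
We construct $z=y_0-y$ using Lemma~\ref{lem:sweep}. When $v$ is visited, let $\psi(v)=s_0(v)+I(v)+B_z(v)$. We know the number $\tilde\psi(v)$ obtained by replacing $I(v)$ and $B'_z(v)$ by their estimates. Set
\[z(v)=\min\{y_0(v),\ \tilde\psi(v)-z(S[v]\setminus\{v\})\},\qquad s(v)=\tilde\psi(v)-z(S[v]).\]
By induction and Lemma~\ref{lem:closed}, $z$ has a non-negative sum on every closed set of visited nodes. Indeed, $z(S[v])$ is the minimum of $y_0(v)+z(S[v]\setminus\{v\})$ and $\tilde\psi(v)$, and both are non-negative. Since $z\le y_0$, the hypothesis of Lemma~\ref{lem:sweep} holds. Both $y(v)$ and $s(v)$ are non-negative, one of them is zero, and $y(V)\le y_0(V)$. So $(y,s)$ is a tight state. By~\eqref{eq:ball} and~\eqref{eq:slack}, its weights satisfy
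\begin{equation}\label{eq:err}
0\le w'(v)-w_0(v)=\psi(v)-\tilde\psi(v)\le\varepsilon'\bigl(I(v)+B'_z(v)\bigr).
\end{equation}

Fix a $\lambda$-sparse set $P$. Define $\loss(u)$ to be $s_0(u)+I(u)$ if $u\in P$, to be $y_0(u)$ if $u\notin\bigcup_{v\in P}N[v]$, and to be zero otherwise. By Lemma~\ref{lem:frank} and~\eqref{eq:slack}, $\loss(V)=y_0(V)-w_0(P)$. Also $I(P)\le\loss(V)$.

Let $Z$ be a non-empty boundary set of $v\in P$ at a node $x$. We claim that $z(Z)\le\loss(Z)$. Suppose that $u\in Z\cap N[v']$ for some $v'\in P$. Then $v'\ne v$, so $d(v,v')>\lambda$. If $v'$ were outside $T_x$, then $d(u,p(x))>r$ would give $d(v',p(x))<r$, and hence $d(v,v')<\lambda$. So $v'\in T_x$, and therefore $v'\in Z$. Conversely, $v'\in Z$ implies $N[v']\subseteq Z$, because $Z$ is closed. It follows that $\loss(Z)=y_0(Z)-w_0(P\cap Z)$ and $y(Z)\ge w'(P\cap Z)\ge w_0(P\cap Z)$. This proves the claim.

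If $Z$ is counted in $B'_z(v)$, the path from $\tp(v)$ down to $x$ contains a light edge. Its upper end lies between $\tp(v)$ and $p(x)$, so it is within distance $r$ of $v$. No node is within distance $r$ of two nodes of $P$, and the boundary sets of one node are disjoint. Hence each $u$ lies in at most one such set $Z$ per light edge above it. Thus $\sum_{v\in P}B'_z(v)\le\log n\cdot\loss(V)$, and summing~\eqref{eq:err} over $P$ completes the proof.
\end{proof}

\section{An \boldmath$O(n\log n\log\log n)$ Time Algorithm for the Weighted Dispersion Problem}

We now prove Theorem~\ref{thm:main}, in the form of an $O(\kappa n\Lambda\log n)$ bound. We first describe a search that produces the pattern of each value it asks about, and then show how to answer its queries.

\subsection{Computing the patterns}\label{sec:patterns}

We use the following special case of Frederickson's search in sorted matrices.

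\begin{theorem}[\cite{Fre91a}]\label{thm:fred}
Consider square sorted matrices of total side length $m$ and a monotone test. With $O(\log m)$ tests and $O(m)$ additional time, we can ensure that no entry lies strictly between the largest value that passed and the smallest value that failed.
\end{theorem}

Our search keeps an open interval $(\alpha,\beta)$, initially $(\alpha_0,\beta_0)$. It \emph{draws} values $\lambda$. If $\lambda\in(\alpha,\beta)$, it computes the pattern of $\lambda$ and \emph{queries} $\lambda$. The answer ``yes'' sets $\alpha=\lambda$, and ``no'' sets $\beta=\lambda$.

\begin{lemma}\label{lem:search}
There is a search that, whatever the answers, draws $O(\log n)$ values and ends with no matrix entry in $(\alpha,\beta)$. It takes $O(n\Lambda\log n)$ time in the worst case, plus some \emph{fallback} time for each value drawn. Conditioned on everything before the draw, the expected fallback time of a value is $O(n/\log n)$.
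\end{lemma}
\begin{proof}
Write each matrix as $X-Y$ with both lists non-decreasing. A \emph{gap} is the difference between two consecutive elements of a list. Let $g=\lceil\log n\rceil$ and $\varepsilon=g^{-8}$.

\smallskip\noindent{\bf Preprocessing the gaps.}
By repeated median selection, divide the $O(n\log n)$ gaps, from largest to smallest, into groups $\Gamma_1,\Gamma_2,\ldots$ of $n$ gaps each (the last may be smaller). Let $\rho_j=\min\Gamma_j$, with $\rho_0=\infty$ and $\rho_j=0$ beyond the last group.

Next, cut every list into \emph{blocks} of at most $g$ elements. Let $\gamma_1\ge\gamma_2\ge\cdots$ be the positive gaps within a block. For $\gamma\ge\gamma'>0$ put
\[\chi(\gamma,\gamma')=\min\{\lfloor\log_{1+\varepsilon}(\gamma/\gamma')\rfloor,\ \lceil\log_{1+\varepsilon}(1/\varepsilon)\rceil\}.\]
Binary search among the powers of $1+\varepsilon$ finds this number in $O(\Lambda)$ time. Give $\gamma_i$ the $O(\Lambda)$-bit \emph{label} $t_i=\sum_{j<i}\chi(\gamma_j,\gamma_{j+1})$, give zero gaps a special label, and pack the labels in list order. All this takes $O(n\Lambda\log n)$ time.

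Given $\delta>0$, we can find in $O(\Lambda)$ time the first $i$ with $\gamma_i\le\delta$, and $\chi(\delta,\gamma_i)$. Then for all $j\ge i$,
\begin{equation}\label{eq:label}
\gamma_j/\delta=(1+\varepsilon)^{-(\chi(\delta,\gamma_i)+t_j-t_i)}\pm O(g\varepsilon).
\end{equation}
Indeed, if one of the terms $\chi$ in the exponent attains its cap, both quantities are at most $\varepsilon$. Otherwise both are at most $1$ and they agree up to a factor $(1+\varepsilon)^g$.

\smallskip\noindent{\bf Bubbles.}
Join $x\in X$ to $y\in Y$ if $x-y\in(\alpha,\beta)$. A connected component with at least one edge is a \emph{bubble}. Neighborhoods are intervals with monotone endpoints. So a bubble consists of an interval of $X$ and an interval of $Y$, in which consecutive elements have a common neighbor. In particular, all gaps in a bubble are smaller than $\beta-\alpha$.

The first elements $x,y$ of a bubble are joined, and we call $x-y$ its \emph{corner}. Once the corner leaves $(\alpha,\beta)$, one of $x,y$ is isolated for the rest of the search. The bubbles are the stretches where the merges for $\alpha$ and $\beta$ diverge. If there are $A$ bubbles in total, a scan of the two patterns finds them in $O(n+A)$ time.

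\smallskip\noindent{\bf A round.}
We run the search of Theorem~\ref{thm:fred} in the background. Its test value passes if it is at most $\alpha$, fails if it is at least $\beta$, and is otherwise left pending. We also keep an index $j$ with $\beta-\alpha\le\rho_j$, initially $0$.

A round starts by finding the bubbles. If there are none, we stop. Otherwise let $j'=j+\lceil A/n\rceil$ and $\rho=\rho_{j'}$. Cut the lists of the bubbles at the ends of blocks and at the gaps of $\Gamma_{j+1},\dots,\Gamma_{j'}$, which we mark in bit strings. This gives $m=O(n+A)$ \emph{runs}. Their gaps are at most $\rho$, so their diameters are at most $g\rho$.

Let $\mu_1$ be the median corner and $\mu_2$ the pending value. For each $\mu\in\{\mu_1,\mu_2\}$, draw one value uniformly from $[\mu-\rho/2,\mu]$ and one from $[\mu,\mu+\rho/2]$. After these draws there are two cases.
\begin{itemize}
\item One of $\mu_1,\mu_2$ is still in $(\alpha,\beta)$. Then $0<\beta-\alpha\le\rho$, and we set $j=j'$. As there are $O(\log n)$ groups, this happens $O(\log n)$ times, and the values of $A$ in these rounds sum to $O(n\log n)$.
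\item Both are outside. Then a pending test is answered, which happens $O(\log n)$ times. At least $A/2$ elements become isolated, so again the values of $A$ sum to $O(n\log n)$.
\end{itemize}
It remains to compute the pattern of a drawn $\lambda\in(\alpha,\beta)$ in $O((n+A)\Lambda)$ time plus fallback time.

\smallskip\noindent{\bf Merging the runs.}
Outside the bubbles we copy the old merge. Inside a bubble we repeatedly merge the current runs $X'$ and $Y'+\lambda$ until one is exhausted. There are at most $m$ such steps for each way of breaking ties. Let $\delta$ be the larger diameter of the two runs, and let
\[J=[\min X'-\max Y',\ \max X'-\min Y'].\]
If $\delta=0$ or $\lambda\notin J$, the step takes $O(1)$ time.

Otherwise, for the current elements $x,y$, compute $(x-y-\lambda)/\delta\in[-2,2]$ to within $\varepsilon$ by binary search. As the merge advances, update this number using~\eqref{eq:label}, rounded to multiples of $\varepsilon$. The error stays $O(g^2\varepsilon)$. The labels and the state have $O(\Lambda)$ bits, so $O(\Lambda)$ table lookups perform all $O(g)$ comparisons. If the number is ever within its error bound of zero, we fall back to merging the two runs directly, in $O(g)$ time. Thus the pattern is always correct.

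If $\rho=0$ there is no fallback, so let $\rho>0$. A fallback requires $\lambda\in J$ and $|x-y-\lambda|=O(g^2\varepsilon\delta)$ for one of at most $g^2$ pairs $x,y$. Since $\delta\le|J|$, these values of $\lambda$ have measure $O(g^4\varepsilon|J|)$.

The ranges of the runs of a list have disjoint interiors, so almost every real number lies in the interval $J$ of at most $m$ pairs of runs. Also $|J|\le2g\rho$. Hence the intervals $J$ that meet the range from which $\lambda$ is drawn have total length $O(mg\rho)$. That range has length $\rho/2$, so the expected number of fallbacks is $O(g^5\varepsilon m)$. As $m=O(ng)$, their expected time is $O(n/g)$.
\end{proof}

\subsection{Maintaining the states}

Let $W'=W-\frac12$ and $\theta(h)=2^{L-hb_0}$. We say that $\lambda$ has \emph{height at least $h$} if $F(\lambda)\le W'+\theta(h)$. Every value has height at least $0$, and a lower bound on the height of $\lambda$ holds for all larger values too. A feasible value has $F(\lambda)\ge W'+\frac12$. So a value of height at least $k+1$ is infeasible, where
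\[k=\lfloor(L+1)/b_0\rfloor=O(\log n/\Lambda).\]

\begin{lemma}\label{lem:probe}
We can maintain a counter $h\le k$, initially $0$, under the following operations on values $\lambda\in[\alpha_0,\beta_0]$ whose patterns are known.
\begin{itemize}
\item $\textsf{Probe}(\lambda,c)$ takes $O(c)$ units. It correctly reports either that $\lambda$ is feasible or that $\lambda$ has height at least $h+c$.
\item $\textsf{Raise}(\lambda)$ requires that $\lambda$ is feasible and has height at least $h+1$. It increments $h$. All calls together take $O(\log n)$ units.
\end{itemize}
\end{lemma}
\begin{proof}
The \emph{excess} of a state is $y(V)-W'$. A state at $\lambda$ has \emph{error} at most $e$ if $w'\ge w$ and $w'(P)\le\max\{w(P),W'\}+e$ for all $\lambda$-sparse $P$. For a tight state, Lemma~\ref{lem:frank} then gives
\begin{equation}\label{eq:sandwich}
F(\lambda)\le y(V)\le\max\{F(\lambda),W'\}+e.
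\end{equation}
Lemma~\ref{lem:advance} says that $w'(P)\le(1-2^{-cb_0})w_0(P)+2^{-cb_0}y_0(V)$. So from a state with error at most $e$ and excess at most $x\geq0$, it produces one with error at most $e+2^{-cb_0}x$.

We keep a feasible \emph{base} value of height at least $h$, initially $\alpha_0$. In particular $h\le k$. Let $h_j$ be $h$ rounded down to a multiple of $2^j$. For every $j\geq0$ we keep a state $\sigma_j$, at a value no larger than the base, with
\[\text{excess at most }2\theta(h_j)\qquad\text{and}\qquad\text{error at most }\theta(h_j+3\cdot2^j).\]
Initially all $\sigma_j$ are the exact state at $\alpha_0$, and those with $2^j>k$ never change.

For $\lambda$ at least the base, let $\textsf{Step}(\lambda,j)$ apply Lemma~\ref{lem:advance} to $\sigma_{j+1}$ with $c=6\cdot 2^j$. Since $h_{j+1}\ge h_j-2^j$, the result has error at most
\[3\theta(h_{j+1}+6\cdot2^j)\le\theta(h_j+3\cdot2^j).\]

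$\textsf{Probe}$ reports feasibility if $\lambda$ is at most the base, and the height bound if $\lambda=\beta_0$. Otherwise it runs $\textsf{Step}(\lambda,j)$ for the least $j$ with $2^j\ge c$. The error is at most $\theta(h+c)$. By~\eqref{eq:sandwich}, if the excess is larger than $\theta(h+c)$ then $\lambda$ is feasible, and otherwise $\lambda$ has height at least $h+c$.

$\textsf{Raise}$ moves the base to $\lambda$ if $\lambda$ is larger, and increments $h$. Then, for every $j$ such that $2^j$ divides $h$, in decreasing order, it replaces $\sigma_j$ by $\textsf{Step}(\text{base},j)$. By~\eqref{eq:sandwich} the new excess is at most $2\theta(h)=2\theta(h_j)$. Each of the $O(\Lambda)$ indices $j$ costs $O(k)$ units in total.
\end{proof}

\subsection{The algorithm for the optimization problem}

We run the search of Lemma~\ref{lem:search} in \emph{stages}. A stage ends once it has drawn $\Lambda$ values or used $n\Lambda^2$ time, not counting fallback time or probes. For some $M=O(\log n/\Lambda)$, the search always ends within $M$ stages. Later stages are empty. We log the changes made to the memory of the search, so that a stage can be undone. The patterns computed so far and the structure of Lemma~\ref{lem:probe} are never undone.

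Let $q$ be the number of stages run and not undone, and let $\beta_i$ be the value of $\beta$ after the $i$-th of them. So $\beta_0\ge\beta_1\ge\dots\ge\beta_q$. We keep a proven lower bound $\eta_i$ on the height of $\beta_i$, and maintain the invariant
\begin{equation}\label{eq:inv}
\eta_i\ge h+q-i+1\qquad(1\le i\le q).
\end{equation}
Starting from $h=q=0$, we repeat the following two steps $k+M$ times.

\begin{enumerate}
\item {\bf Check the earlier answers.} While~\eqref{eq:inv} holds with equality for some $i$, let $t=q-i+1$ and $m=i+\lfloor t/2\rfloor\le q$, and call $\textsf{Probe}(\beta_m,4t)$.
\begin{itemize}
\item If it reports the height bound, increase each of $\eta_1,\dots,\eta_m$ to at least $h+4t$. We call such a probe \emph{successful}.
\item If it reports that $\beta_m$ is feasible, undo the $\lceil t/2\rceil$ stages $m,\dots,q$, and call $\textsf{Raise}(\beta_m)$ once for each of them.
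\end{itemize}
\item {\bf Run one more stage.} Answer each query $\lambda$ by calling $\textsf{Probe}(\lambda,1)$. The answer is ``yes'' if the probe reports feasibility, and ``no'' otherwise. Then increment $q$ and set $\eta_q=h+1$.
\end{enumerate}

\begin{lemma}\label{lem:correct}
The invariant is maintained, and at the end $\beta_M=\lambda^*$.
\end{lemma}
\begin{proof}
The calls to $\textsf{Raise}$ are legal by~\eqref{eq:inv} for $m$. Undoing a stage and raising once leaves $h+q$ unchanged, so Step~1 preserves the invariant. It ends with all inequalities strict, so they survive the increment of $q$. The new $\beta_q$ either equals $\beta_{q-1}$ or was answered ``no'' in the new stage. In both cases it has height at least $h+1$.

Each repetition increases $h+q$ by one. So at the end $h+q=k+M$, and $q\ge M$ because $h\le k$. By~\eqref{eq:inv}, $\beta_M$ has height at least $k+1$ and is infeasible. The search has ended by stage $M$, with no entry in $(\alpha,\beta_M)$. A ``yes'' is always correct, so $\alpha<\lambda^*\le\beta_M$. Since $\lambda^*$ is an entry, it equals $\beta_M$.
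\end{proof}

\begin{lemma}\label{lem:cost}
All probes together take $O(\log n)$ units.
\end{lemma}
\begin{proof}
The probes of Step~2 take $O((k+M)\Lambda)=O(\log n)$ units. Call running or undoing a stage a \emph{move}. There are $O(k+M)$ moves. An unsuccessful probe in Step~1 costs $O(1)$ units per stage undone.

Classify the successful probes by $\lfloor\log_{4/3}t\rfloor$. Since $t\le k+M$, there are $O(\Lambda)$ classes. Consider two probes of one class, with values $h,q,i,t,m$ at the first and $h',q',i',t'$ at the second. We claim that at least $t/4$ moves separate them.

Suppose not. Then stage $m$ is not undone in between, $h'<h+t/4$, and $q'<q+t/4$. Since $t'>3t/4$, we get $i'=q'-t'+1<i+t/2$, and so $i'\le m$. Since $t'<4t/3$, we get $\eta_{i'}\ge h+4t>h'+t'$. This contradicts the choice of $i'$.

Thus each class costs $O(k+M)$ units, and all classes together cost $O(\log n)$ units.
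\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:correct} the algorithm always finds $\lambda^*$. One call to the $O(n\log n)$ time feasibility test of~\cite{GKMW} then returns an optimal set.

The preprocessing and the $k+M$ stages take $O(n\Lambda\log n)$ time. The stages draw $O(\log n)$ values in total. The fallback work of a value is executed at most once per stage, so by Lemma~\ref{lem:search} the expected total fallback time is $O(n\log n)$. By Lemmas~\ref{lem:probe} and~\ref{lem:cost}, probing and raising take $O(\log n)$ units. The total is $O(\kappa n\Lambda\log n)$. Here $\kappa\le\Lambda$ always, and $\kappa=O(1)$ when $U=n^{O(1)}$.
\end{proof}

\section{A Lower Bound and Real Weights}\label{sec:last}

\subsection{An \boldmath$\Omega(n\log n)$ lower bound for small integer weights}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Given reals $a_1,\dots,a_n\ge0$, build a star whose center has weight zero. For $i=1,\dots,n$, attach a leaf $u_i$ of weight $1$ by an edge of length $n+a_i$, and a leaf $v_i$ of weight $i$ by an edge of length $n-i$. Let $W=n+1$.

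A set of weight at least $W$ with all distances at least $2n$ contains exactly one leaf $v_j$. The leaves that can accompany $v_j$ are the $u_i$ with $a_i\ge j$, and all of them can do so together. Let $a_{(j)}$ be the $j$-th smallest input. Then $\lambda^*<2n$ if and only if $a_{(j)}<j$ for all $j$.

Accept the input if $\lambda^*<2n$ and $\sum_i a_i>n(n+1)/2-1$. Every accepted input has $a_{(j)}\in(j-1,j)$ for all $j$. So the $n!$ permutations of an accepted input lie in different connected components of the accepted set. By Ben-Or's bound~\cite{BenOr}, the inputs that an algebraic computation tree accepts within $t$ steps form $2^{O(t+n)}$ connected components. Hence a correct tree takes $\Omega(n\log n)$ steps on most of these permutations. For a Las Vegas algorithm, fix the random choices and average over them.
\end{proof}

\subsection{Real weights}

\begin{proof}[Proof of Corollary~\ref{cor:real}]
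As before, assume that all weights are smaller than $W$. Let $K=\lceil n^{c+3}\rceil$. Replace $W$ by $K$ and each $w(v)$ by $\lceil Kw(v)/W\rceil$, which binary search finds in $O(\log n)$ time. Let $P$ be the set returned by Theorem~\ref{thm:main}. A set of true weight at least $W$ has rounded weight at least $K$, so $f(P)\ge\lambda^*$. Also $w(P)\ge(1-n/K)W$.

Now run the feasibility test of~\cite{GKMW} with the true weights and $\lambda=f(P)$. If it finds a set, that set is optimal. Otherwise, let $\phi$ be the largest weight of a set $P'$ with $f(P')\ge f(P)$. Then $\phi<W\le\phi+(n/K)w(V)$. For a given tree $\phi$ has at most $n^2$ possible values, so these thresholds $W$ have measure at most $n^{-c}w(V)$.
\end{proof}

\end{document}
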